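\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,a4wide,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\newcommand{\K}[1]{\ind\nolimits^{K}_{#1}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Mm}{\mathbb{M}}
\newcommand{\seq}[2]{\left\langle #1\,\middle|\,#2\right\rangle}
\newcommand{\set}[2]{\left\{#1\,\middle|\,#2\right\}}

\title{Local character of Kim-independence without the independence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
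We give a short proof of the theorem of Kaplan, Ramsey and Shelah that
characterizes NSOP$_1$ by local character of Kim-independence on a club,
including closure under unions and the version over a submodel. The only result
about NSOP$_1$ that we quote is its reformulation in terms of arrays. The
independence theorem is replaced by a change of base, and neither tree
indiscernibles nor tree Morley sequences are used.
\end{abstract}

\maketitle

\section{Introduction}

In a simple theory, every type is a non-forking extension of its restriction to
a small set, and by base monotonicity any larger set serves as well. In
NSOP$_1$ theories the role of non-forking is taken by Kim-independence,
developed by Kaplan and Ramsey in \cite{KR20}, and base monotonicity is lost.
Kaplan, Ramsey and Shelah \cite{KRS19} showed that the good small bases
nevertheless form a club, and that this property characterizes NSOP$_1$.

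One part of their theorem has an easy proof, due to Simon: for a type over $M$,
the good bases in $M$ \emph{contain} a club. The difficulty lies in showing that
the good bases are closed under unions, and in treating types over a larger
model. For this, \cite{KRS19} imports three results from \cite{KR20}: Kim's
lemma, symmetry, and consistency along Kim-independent sequences. The first is
elementary. The second is proved there with tree Morley sequences, whose
construction uses the modeling property for tree indiscernibles and the
Erd\H{o}s--Rado theorem. The third is deduced from the independence theorem,
which needs a further construction of this kind, the zig-zag lemma. The later
results on unions of chains in \cite{KR21} also rest on the independence theorem.

The purpose of this paper is to prove the full theorem without that machinery.
For models $M\prec N$ with $|M|\geq|T|$ and a type $p\in S(N)$ in finitely many
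variables, put
\[
E(p,M)=\set{M'\prec M}{|M'|=|T|\text{ and }p\text{ does not Kim-divide over }M'}.
\]

\begin{thm}[{\cite[Theorem 1.1]{KRS19}}]\label{main}
For a complete theory $T$, each of the following conditions implies all the
others. In (3)--(6), $M$ ranges over models of size at least $|T|$.
\begin{enumerate}
\item $T$ is NSOP$_1$.
\item If $\seq{M_i}{i<|T|^+}$ is a continuous elementary chain of models of size
$|T|$ and $p$ is a complete type over its union, then for some $i$ the type
$p\restriction M_{i+1}$ does not Kim-fork over $M_i$.
\item $E(p,M)$ is stationary in $[M]^{|T|}$ whenever $p\in S(M)$.
\item $E(p,M)$ contains a club of $[M]^{|T|}$ whenever $p\in S(M)$.
\item $E(p,M)$ is a club of $[M]^{|T|}$ whenever $p\in S(M)$.
\item $E(p,M)$ is a club of $[M]^{|T|}$ whenever $M\prec N$ and $p\in S(N)$ does
not Kim-divide over $M$.
\end{enumerate}
\end{thm}

The new step is a change of base. Name the base $M$ by a predicate. Coheir
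sequences over $M$, and hence instances of Kim-independence, survive in
elementary extensions of the resulting pair. If $\varphi(x;a)$ does not
Kim-divide over $M$, then over a suitable new base some formula $\varphi(b;y)$
belongs to a \emph{coheir} of the type of $a$ (Lemma \ref{base}). Thus we only
ever need to amalgamate along a coheir, and that is an easy consequence of
symmetry. Symmetry in turn has a direct proof by induction and the pigeonhole
principle. A reader willing to quote Kim's lemma and symmetry, as \cite{KRS19}
does, needs only Lemma \ref{basic} and Sections
\ref{sec:base}--\ref{sec:equiv}.

\begin{rem}
Apart from this use of Lemma \ref{base}, for which we know no earlier source, the
ideas are adapted from earlier work. Lemmas \ref{kim} and \ref{basic} come from
\cite[Section 3]{KR20}. The induction in Theorem \ref{sym} is a reduced form of
the tree construction of \cite[Section 5]{KR20}, and its pigeonhole step is in
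the spirit of \cite[Proposition 5.6]{CR16}. Mutchnik \cite[Section 3]{Mut23} has
already given a proof of symmetry that needs only a countable tree. Lemma
\ref{amalg} is the weak independence theorem of \cite[Section 6]{KR20}, with
essentially the same proof; we read off a different independence in the
conclusion (compare \cite[Theorem 2.13]{KrR18}). Proposition \ref{consistent} is
a finite form of the consistency statement in \cite[Lemma 7.6]{KR20}. The way it
yields closure under unions follows \cite[Lemmas 3.6 and 3.7]{KRS19}. Passing to
elementary substructures of an expansion is the idea of Simon's argument and of
\cite[Lemma 3.3]{KRS19}, and the counterexample in an SOP$_1$ theory is the one
in \cite[Theorem 3.9]{KRS19}. All of these arguments are written out below.
\end{rem}

\section{Preliminaries}

We work in a monster model $\Mm$ of a complete $L$-theory $T$ with infinite
models. Models are small elementary substructures of $\Mm$, and tuples may be
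infinite.

\subsection{NSOP$_1$, coheirs, and Kim-dividing}

\begin{defn}[\cite{DS04}]
A formula $\varphi(x;y)$ has \emph{SOP$_1$} if there are tuples $a_\eta$, for
$\eta\in2^{<\omega}$, such that the formulas $\varphi(x;a_\eta)$ are consistent
along each branch, while
$\varphi(x;a_{\nu\frown\langle1\rangle})\wedge\varphi(x;a_\eta)$ is inconsistent
whenever $\eta$ extends $\nu\frown\langle0\rangle$. The theory is
\emph{NSOP$_1$} if there is no such formula.
\end{defn}

A \emph{$k$-array} for $\varphi$ is a sequence of pairs
$\bar c_i=(c_{i,0},c_{i,1})$, for $i<\omega$, such that
$c_{i,0}\equiv_{\bar c_{<i}}c_{i,1}$ for all $i$, the set
$\set{\varphi(x;c_{i,0})}{i<\omega}$ is consistent, and the set
$\set{\varphi(x;c_{i,1})}{i<\omega}$ is $k$-inconsistent.

\begin{fact}[{\cite[proof of Proposition 5.6]{CR16},
\cite[Proposition 2.4, Remark 2.5]{KR20}}]\label{array}
A formula with SOP$_1$ has a $2$-array. If some formula has a $k$-array for some
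$k<\omega$, then $T$ has SOP$_1$.
\end{fact}

The second assertion also applies to $\varphi\in L(M)$ when
$c_{i,0}\equiv_{M\bar c_{<i}}c_{i,1}$: append the parameters of $\varphi$ to each
$c_{i,j}$.

Let $q$ be a global $M$-invariant type. A \emph{Morley sequence} in $q$ over $M$
is a sequence $\seq{b_i}{i<\alpha}$, with $\alpha$ an infinite ordinal, such that
$b_i\models q|_{Mb_{<i}}$. It is $M$-indiscernible, and its type over $M$ depends
only on $q$ and $\alpha$. In a \emph{reversed} Morley sequence
$\seq{b_i}{i<\omega}$ we require $b_i\models q|_{Mb_{>i}}$ instead; then $b_{<n}$
realizes a tensor power of $q$ over $Mb_{\geq n}$. Reversal does not affect the
consistency or $k$-inconsistency of the instances of a formula.

A \emph{coheir} over $M$ is a global type finitely satisfiable in $M$, and a
\emph{coheir sequence} is a Morley sequence in a coheir. Coheirs are
$M$-invariant, their tensor products are coheirs, and any partial type finitely
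satisfiable in $M$ extends to a coheir. We need three more standard observations.
\begin{enumerate}
\item[(A)] If $q(x)\supseteq\tp(a/M)$ is a coheir, then for any $d$ some coheir
extends $q(x)\cup\tp(ad/M)$. Indeed, if $\rho(x)\in q$ and
$\theta(x,y)\in\tp(ad/M)$, then $\rho(x)\wedge\exists y\,\theta(x,y)$ lies in $q$,
so $\rho\wedge\theta$ has a solution in $M$.
\item[(B)] A sequence $\seq{b_n}{n<\omega}$ is a coheir sequence over $M$ if and
only if it is $M$-indiscernible and each $\tp(b_n/Mb_{<n})$ is finitely
satisfiable in $M$. For the reverse implication, extend the increasing union of
these types to a coheir.
\item[(C)] Suppose $\seq{d_i}{i<\alpha}$ is $M$-indiscernible, $\pi$ is a partial
type over $M$, and $\pi(a,d_i)$ holds for all $i$. Then $a$ can be replaced by a
tuple $a'$ with the same property such that the sequence is $Ma'$-indiscernible.
This is Ramsey's theorem and compactness, followed by an automorphism.
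\end{enumerate}

\begin{defn}
Let $\varphi(x;y)\in L(M)$. The formula $\varphi(x;b)$ \emph{Kim-divides} over
$M$ if its instances are inconsistent along a Morley sequence in some global
$M$-invariant extension of $\tp(b/M)$. A type \emph{Kim-divides} over $M$ if it
implies such a formula, and \emph{Kim-forks} over $M$ if it implies a finite
disjunction of them. We write $a\K{M}b$ if no formula in $\tp(a/Mb)$ Kim-divides
over $M$.
\end{defn}

\begin{lem}[Kim's lemma]\label{kim}
Suppose $T$ is NSOP$_1$ and $\varphi(x;b)$ Kim-divides over $M$. Then its
instances are inconsistent along Morley sequences in every global $M$-invariant
extension of $\tp(b/M)$.
\end{lem}

\begin{proof}
Otherwise there are two such extensions $q_0,q_1$, with the instances consistent
for $q_0$ and $k$-inconsistent for $q_1$. Let $\seq{\bar c_i}{i<\omega}$ be a
reversed Morley sequence in $q_0\otimes q_1$. As $\bar c_{<i}$ realizes an
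$M$-invariant type over $M\bar c_i$, we have
$c_{i,0}\equiv_{M\bar c_{<i}}c_{i,1}$. This contradicts Fact \ref{array}.
\end{proof}

\begin{lem}\label{basic}
Suppose $T$ is NSOP$_1$ and $I=\seq{b_i}{i<\alpha}$ is a coheir sequence over $M$.
\begin{enumerate}
\item If $a\K{M}b_0$, then $I$ is $Ma'$-indiscernible for some
$a'\equiv_{Mb_0}a$. Equivalently, some $I'\equiv_{Mb_0}I$ is $Ma$-indiscernible.
\item If $I$ is $Ma$-indiscernible, then $a\K{M}I$.
\item If $a\K{M}b$, then $\tp(a/Mb)$ does not Kim-fork over $M$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $p(x,b_0)=\tp(a/Mb_0)$. By definition and compactness,
$\bigcup_i p(x,b_i)$ is consistent. Apply (C).

(2) By indiscernibility it suffices to show $a\K{M}b_{<n}$ for finite $n$.
Consecutive blocks of length $n$ form a coheir sequence, and $a$ satisfies any
formula of $\tp(a/Mb_{<n})$ along this sequence. Apply Lemma \ref{kim}.

(3) Suppose $\tp(a/Mb)\vdash\bigvee_{l<m}\psi_l(x;d)$. By (1) and (C), a coheir
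sequence starting with $bd$ is $Ma'$-indiscernible for some $a'\equiv_{Mb}a$. By
(2), $a'\K{M}bd$. Since $a'$ satisfies some $\psi_l(x;d)$, that formula does not
Kim-divide over $M$.
\end{proof}

So in an NSOP$_1$ theory, $a\K{M}b$ says equally that $\tp(a/Mb)$ does not
Kim-divide over $M$ and that it does not Kim-fork over $M$.

\subsection{Clubs}

Let $[X]^\kappa$ be the set of subsets of $X$ of size $\kappa$, where
$|X|\geq\kappa$. A family in $[X]^\kappa$ is a \emph{club} if it is cofinal under
inclusion and closed under unions of nonempty chains of length at most $\kappa$.
It is \emph{stationary} if it meets every club. Any two clubs meet. The members
of a continuous chain $\seq{X_i}{i<\kappa^+}$ of sets of size $\kappa$ form a
club of $[\bigcup_iX_i]^\kappa$, by continuity and the regularity of $\kappa^+$.

\section{Proof of Theorem \ref{main}}

Until Section \ref{sec:equiv}, we assume that $T$ is NSOP$_1$.

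\subsection{A short proof of symmetry}

\begin{thm}\label{sym}
If $a\K{M}b$, then $b\K{M}a$.
\end{thm}

\begin{proof}
Suppose that $\varphi(x;y)\in L(M)$, that $\varphi(b;a)$ holds, and that
$\varphi(x;a)$ Kim-divides over $M$. We may assume $a$ and $b$ are finite. Fix a
coheir $q\supseteq\tp(a/M)$. By Lemma \ref{kim}, the instances of $\varphi$ along
Morley sequences in $q$ are $k$-inconsistent for some $k$.

Let $B$ be a sequence of tuples of the length of $b$, and let $D$ be a tuple.
Call $(B,D)$ \emph{$n$-rich} if for every finite set $F$ there are a term $b'$ of
$B$ and tuples $c_{i,0},c_{i,1}$ from $D$, for $i<n$, such that
\[
c_{i,0}\equiv_{MF\bar c_{<i}}c_{i,1},\qquad
\models\varphi(b';c_{i,0}),\qquad
c_{i,1}\models q|_{Mc_{>i,1}}\qquad(i<n).
\]
This depends only on $\tp(BD/M)$. If $n$-rich pairs exist for all $n$, then
compactness gives a $k$-array over $M$, contradicting Fact \ref{array}.

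By induction on $n$, we find an $n$-rich pair $(B,D)$ and $a'\equiv_Ma$ such that
$a'\K{M}B$ and $\varphi(b';a')$ holds for every term $b'$ of $B$. For $n=0$, take
$a'=a$, $B=\langle b\rangle$ and $D$ empty.

Given $a',B,D$ for $n$, let $\kappa=(2^{|T|+|M|})^+$. By (A), there is a coheir
sequence $\seq{a_\alpha B_\alpha D_\alpha}{\alpha<\kappa}$ over $M$, starting
with $a'BD$, in a coheir whose restriction to the first coordinate is $q$. Let
$B^+$ be the concatenation of the $B_\alpha$, and let $D^+$ list all the
$a_\alpha D_\alpha$. By Lemma \ref{basic}(1) and (2), there is $a^+$ with
$a^+B_\alpha\equiv_Ma'B$ for all $\alpha$ and $a^+\K{M}B^+$.

It remains to see that $(B^+,D^+)$ is $(n+1)$-rich. Given $F$, there are
$\alpha<\beta<\kappa$ with $a_\alpha\equiv_{MF}a_\beta$. Take
$(a_\alpha,a_\beta)$ as the first row. Obtain $b'$ and the other $n$ rows from
the $n$-richness of $(B_\alpha,D_\alpha)$, applied to the finite set
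$Fa_\alpha a_\beta$. Then $\varphi(b';a_\alpha)$ holds because $b'$ is a term of
$B_\alpha$, and $a_\beta\models q|_{MD_\alpha}$ because $\alpha<\beta$.
\end{proof}

\subsection{Changing the base}\label{sec:base}

By a \emph{pair} $(M^*,M)$ we mean a model $M^*$ with a predicate $P$ naming an
elementary submodel $M$.

\begin{lem}\label{transfer}
Suppose $(M^*,M)\prec(N^*,N)$ are pairs. Two tuples from $M^*$ have the same type
over $M$ if and only if they have the same type over $N$. A sequence
$\seq{d_n}{n<\omega}$ from $M^*$ is a coheir sequence over $M$ if and only if it
is one over $N$.
\end{lem}

\begin{proof}
Equality of the types of $d$ and $d'$ over $P$ is expressed by the formulas
$\forall z\in P\,(\theta(d,z)\leftrightarrow\theta(d',z))$, for $\theta\in L$.
Finite satisfiability of $\tp(d_n/Pd_{<n})$ in $P$ is expressed by the formulas
\[
\forall z\in P\,\bigl(\theta(d_n,d_{<n},z)\to
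\exists y\in P\;\theta(y,d_{<n},z)\bigr).
\]
Now use (B).
\end{proof}

\begin{lem}\label{base}
Suppose $\varphi(x;y)\in L(M)$, the formula $\varphi(x;a)$ does not Kim-divide
over $M$, and $A$ is a set. Then there are pairs $(M^*,M)\prec(N^*,N)$ with
$Aa\subseteq M^*$, a tuple $b$, and a coheir $r(y)\supseteq\tp(a/N)$ over $N$
such that $\varphi(b;y)\in r$.
\end{lem}

\begin{proof}
Choose a model $M^*\supseteq MAa$ and expand $(M^*,M)$ by Skolem functions. Let
$\mathcal D$ be an ultrafilter on $M^{|a|}$ containing $\theta(M)$ for each
$\theta\in\tp(a/M)$. In an elementary extension of the Skolemized pair, whose
$L$-reduct we embed in $\Mm$ over $M^*$, choose $\seq{d_i}{i<\omega}$ such that
$d_i$ realizes the average type of $\mathcal D$ over $M^*d_{>i}$ \emph{in the
expanded language}. Let $(N^*,N)$ be the Skolem hull of $M^*d_{<\omega}$. Each
$d_i$ lies in $P$, hence in $N$. In the language $L$, the $d_i$ form a reversed
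Morley sequence in a coheir over $M$ extending $\tp(a/M)$. So there is $b$ with
$\models\varphi(b;d_i)$ for all $i$.

We claim that each formula $\theta(y;e)\in\tp(a/N)$ is satisfied by all but
finitely many $d_i$. Write $e=t(d_{<n})$, where $t$ is a tuple of Skolem terms
with parameters in $M^*$. If $\theta(d_i;e)$ fails for some $i\geq n$, then
$d_{<n}$ satisfies
\[
t(z)\in P\ \wedge\ \theta(a;t(z))\ \wedge\ \neg\theta(d_i;t(z)).
\]
The type of $d_{<n}$ over $M^*d_i$ in the expanded language is finitely
satisfiable in $M$, so some tuple $m$ from $M$ satisfies this formula as well.
Then $t(m)$ is a tuple from $M$ that distinguishes $a$ from $d_i$. This
contradicts $d_i\equiv_Ma$.

By the claim, $\tp(a/N)\cup\{\varphi(b;y)\}$ is finitely satisfied by the
$d_i\in N$. Extend it to a coheir $r$ over $N$.
\end{proof}

\subsection{Consistency along independent sequences}

\begin{lem}\label{amalg}
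Suppose $c\K{N}a$ and $c\K{N}b$, and let $r\supseteq\tp(a/N)$ be a coheir over
$N$. Then there is $b'\equiv_{Nc}b$ such that $a\models r|_{Nb'}$ and
$ca\K{N}b'$.
\end{lem}

\begin{proof}
Let $\seq{c_i}{i<\omega}$ be a coheir sequence over $N$ with $c_0=c$. By symmetry
and Lemma \ref{basic}(1), there are $a_0,b_0$ with $a_0c_i\equiv_Nac$ and
$b_0c_i\equiv_Nbc$ for all $i$. By (C) we may assume that the sequence is
$Na_0b_0$-indiscernible. Thus $a_0b_0\K{N}c$, and so $c\K{N}a_0b_0$.

By (A), some coheir over $N$ extends $r\cup\tp(a_0b_0/N)$. By Lemma
\ref{basic}(1), it has an $Nc$-indiscernible Morley sequence
$\seq{a_ib_i}{i\leq\omega}$ starting with $a_0b_0$. Then
$a_\omega\models r|_{Nb_0}$. Moreover $\seq{b_i}{i<\omega}$ is a coheir sequence
which is $Nca_\omega$-indiscernible, so $ca_\omega\K{N}b_0$. Let $b'$ be the
image of $b_0$ under an automorphism over $Nc$ that sends $a_\omega$ to $a$.
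\end{proof}

\begin{prop}\label{consistent}
Suppose $a_0,\dots,a_{n-1}$ have the same type over $M$, and $a_{<j}\K{M}a_j$ for
all $j<n$. If $\varphi(x;y)\in L(M)$ and $\varphi(x;a_0)$ does not Kim-divide
over $M$, then $\set{\varphi(x;a_j)}{j<n}$ is consistent.
\end{prop}

\begin{proof}
For each $j<n$, choose an $Ma_{<j}$-indiscernible coheir sequence $I_j$ over $M$,
of length $\omega$, starting with $a_j$. Apply Lemma \ref{base} to
$\varphi(x;a_0)$ and $A=\bigcup_jI_j$, obtaining $N$, $b$ and $r$. By Lemma
\ref{transfer}, each $a_j$ realizes $r|_N$, and each $I_j$ is an
$Na_{<j}$-indiscernible coheir sequence over $N$. Hence $a_{<j}\K{N}a_j$.

By induction on $j\leq n$, we choose $b_j\equiv_Nb$ such that $a_{<j}\K{N}b_j$
and $\varphi(b_j;a_i)$ holds for all $i<j$. Start with $b_0=b$. Given $b_j$,
Lemma \ref{amalg} with $c=a_{<j}$ gives $b_{j+1}\equiv_{Na_{<j}}b_j$ such that
$a_{\leq j}\K{N}b_{j+1}$ and $a_j\models r|_{Nb_{j+1}}$. As $r$ is $N$-invariant,
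it contains $\varphi(b_{j+1};y)$, so $\varphi(b_{j+1};a_j)$ holds. Finally, $b_n$
is the required solution.
\end{proof}

\subsection{The implication from (1) to (6)}

\begin{thm}\label{club}
Suppose $M\prec N$, $|M|\geq|T|$, and $p\in S(N)$ does not Kim-divide over $M$.
Then $E(p,M)$ is a club of $[M]^{|T|}$.
\end{thm}

\begin{proof}
Let $a\models p$. By symmetry, a model $M'\prec M$ of size $|T|$ lies in $E(p,M)$
if and only if $N\K{M'}a$.

\emph{$E(p,M)$ is cofinal.} Since $N\K{M}a$, there is an $N$-indiscernible coheir
sequence $I$ over $M$, of length $\omega$, starting with $a$. Let
$X\in[M]^{|T|}$. Choose a model $M^*\supseteq MI$ and an elementary substructure
of the pair $(M^*,M)$ that has size $|T|$ and contains $XI$. Let $M'$ be its
interpretation of $P$, so that $X\subseteq M'\prec M$. By Lemma \ref{transfer},
$I$ is a coheir sequence over $M'$. It is $N$-indiscernible, so $N\K{M'}a$.

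\emph{$E(p,M)$ is closed.} Let $M'$ be the union of a chain in $E(p,M)$ of length
at most $|T|$. Suppose $\varphi(b;a)$ holds, with $b$ from $N$ and
$\varphi(x;y)\in L(M')$. Choose a member $M_0$ of the chain with
$\varphi\in L(M_0)$. As $N\K{M_0}a$, the formula $\varphi(x;a)$ does not
Kim-divide over $M_0$.

Let $\seq{a_j}{j<\omega}$ be a reversed Morley sequence in a coheir over $M'$
extending $\tp(a/M')$. Then $a_{<j}\K{M_0}a_j$ for each $j$. Indeed, a formula
$\psi(z;a_j)\in\tp(a_{<j}/M_0a_j)$ has a solution $m$ in $M'$. Then $\psi(m;a)$
holds, and $N\K{M_0}a$ shows that $\psi(z;a)$, and hence $\psi(z;a_j)$, does not
Kim-divide over $M_0$. By Proposition \ref{consistent},
$\set{\varphi(x;a_j)}{j<\omega}$ is consistent. By Lemma \ref{kim},
$\varphi(x;a)$ does not Kim-divide over $M'$. Therefore $N\K{M'}a$.
\end{proof}

\subsection{The remaining implications}\label{sec:equiv}

\begin{proof}[Proof of Theorem \ref{main}]
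Theorem \ref{club} gives (1)$\implies$(6). A type in $S(M)$ is finitely
satisfiable in $M$ and so does not Kim-divide over $M$; this gives
(6)$\implies$(5). Clearly (5)$\implies$(4)$\implies$(3).

(1)$\implies$(2). The $M_i$ form a club in their union. Since (3) holds, $p$ does
not Kim-divide over some $M_i$. By Lemma \ref{basic}(3), $p$ does not Kim-fork
over $M_i$, and neither does $p\restriction M_{i+1}$.

To finish, suppose $\varphi(x;y)$ has SOP$_1$. We show that (2) and (3) both
fail. The formula still has SOP$_1$ in a Skolemization of $T$ of size $|T|$. By
Fact \ref{array}, Ramsey's theorem and compactness, there is a sequence
$\seq{\bar c_i}{i<|T|^+}$ which, in the Skolemized language, is indiscernible and
satisfies the conditions on a $2$-array for $\varphi$. For $\delta\leq|T|^+$, let
$N_\delta$ be the $L$-reduct of the Skolem hull of $\bar c_{<\delta}$. Let
$M=N_{|T|^+}$, and let $p\in S(M)$ contain every $\varphi(x;c_{i,0})$.

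Fix a limit ordinal $\delta<|T|^+$. By indiscernibility, each finite part of
\[
\tp(c_{\delta,1}/N_\delta)\cup
\bigl\{\neg\exists x\,(\varphi(x;y)\wedge\varphi(x;c_{\delta,1}))\bigr\}
\]
is satisfied by $c_{i,1}$ for all sufficiently large $i<\delta$. So this set
extends to a coheir over $N_\delta$, which witnesses that
$\varphi(x;c_{\delta,1})$ Kim-divides over $N_\delta$. Since
$c_{\delta,0}\equiv_{N_\delta}c_{\delta,1}$, the formula
$\varphi(x;c_{\delta,0})\in p$ Kim-divides over $N_\delta$ too.

List the limit ordinals in $[\,|T|,|T|^+)$ in increasing order as
$\seq{\delta_i}{i<|T|^+}$, and put $M_i=N_{\delta_i}$. The tuples $c_{i,1}$ are
distinct, so this is a continuous chain of models of size $|T|$ with union $M$.
For every $i$, the type $p\restriction M_{i+1}$ contains
$\varphi(x;c_{\delta_i,0})$, which Kim-divides over $M_i$. Thus (2) fails. The
club $\set{M_i}{i<|T|^+}$ is disjoint from $E(p,M)$, so (3) fails as well.
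\end{proof}

\end{document}
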